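\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem*{condition*}{Condition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\newcommand{\I}{\mathbb{I}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\e}{\mathrm{e}}

\title[The boundary between intermingled basins]{Dimension of the boundary between intermingled basins and the full multifractal spectrum of the stability index}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{37C45, 37C70, 37D35, 37H15, 28A80}
\keywords{Invariant Graph, Intermingled Basin, Stability Index, Hausdorff Dimension, Multifractal Analysis, Exponential Separation}

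\begin{document}

\begin{abstract}
We consider the two-parameter family of skew products with intermingled basins for which Ghane and Kesseb\"ohmer computed the multifractal spectrum of the stability index at non-zero levels. For every parameter in the intermingled regime, we determine the Hausdorff dimension of the invariant graph separating the basins and of the set of points lying in neither basin. This gives the spectrum of the stability index in the phase space at all levels, including zero. Near the blowout bifurcations the value at zero is given by a closed entropy formula. Near the symmetric parameters it is strictly larger than both one-sided limits of the spectrum, so that the Legendre formalism fails there. We also sharpen the Loynes exponent theorem to bounds that are exact up to constants.
\end{abstract}

\maketitle

\section{Introduction}

When a system has several attractors, a small error in the initial condition may change the attractor to which an orbit converges. In the extreme case of \emph{intermingled basins}, every open set meets each basin in positive measure. Such behavior was observed in \cite{AYYK92} and established for an explicit skew product by Kan \cite{Kan94}. For fiber maps with negative Schwarzian derivative, the two basins are separated by a measurable invariant graph \cite{Jag03,BM08}.

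The \emph{stability index} of Podvigina and Ashwin \cite{PA11} is the rate at which the share of a basin decays in small neighborhoods of a point. Keller \cite{Kel17} computed it at typical points of skew products with intermingled basins. Multifractal spectra of the index were found by Suetani and Horita \cite{SH01} for a piecewise linear model and by Walkden and Withers \cite{WW17} for affine fiber maps. The work closest to ours is that of Ghane and Kesseb\"ohmer \cite{GK25}. For a family $F_{a,b}$ with quadratic fiber maps and a Gibbs reference measure, they obtain the tail exponent of the separating graph, the index at typical points, and the dimension of the level sets in the base for non-zero, non-extremal levels.

These spectra are computed from Birkhoff sums along the two attractors, and they do not describe the boundary between the basins. For Kan's example and its perturbations, the set of points lying in neither basin has Hausdorff dimension less than $2$ \cite{IKS08,KS11}, but we know of no determination of its value. Bedford's formula \cite{Bed89} gives the box dimension of a separating graph that is continuous and stays away from the attractors. Dimensions of surface repellers are studied in \cite{LPTX26}. In the intermingled case, however, the graph is discontinuous and accumulates on both attractors, and the fiber dynamics is not uniformly expanding.

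In this article we compute the Hausdorff dimension of the separating graph of $F_{a,b}$, with no exceptional parameters, and show that it is the dimension of the zero level of the stability index. This completes the multifractal analysis of \cite{GK25} and reveals two regimes. Close to the blowout curves, the dimension is that of the set of orbits with zero normal exponent along an attractor. Close to the diagonal $a=b$ it is strictly larger, and the spectrum jumps at zero.

The main difficulty is the lower bound, because the inverse fiber maps overlap heavily. We exhaust the graph by uniformly contracting subsystems and apply Rapaport's theorem \cite{Rap24}, which extends Hochman's work \cite{Hoc14} to analytic maps. It is the only recent result on which our proofs depend. It requires exponential separation, which we verify for all parameters using Nevanlinna's theorem on totally ramified values. The idea of deducing exponential separation from the distinctness of limits of reversed compositions is taken from B\'ar\'any, Kolossv\'ary and Troscheit \cite{BKT25}; compare also \cite{RS21}. The passage from a projection to the graph follows the pattern of \cite{Led92,FH09}.

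Section~\ref{s2} fixes the notation and states the results. Section~\ref{s3} treats the separating graph. Section~\ref{s4} contains the tail bounds and the pointwise analysis of the index, and Section~\ref{s5} derives the spectrum.

\section{Preliminaries and main results}\label{s2}

We write $A\asymp B$ if $A/B$ is bounded away from $0$ and $\infty$. The positive constants $c,C$ may change from line to line and may depend on the parameters and on the reference measure.

\subsection{The basic model}

Let $\I=[0,1]$, $f(x)=2x \bmod 1$, and
\[
g_0(y)=y+ay(1-y),\qquad g_1(y)=y-by(1-y).
\]
With $x_1x_2\dots$ denoting the binary digits of $x$, set
\[
F=F_{a,b}:\I^2\to\I^2,\qquad F(x,y)=(f(x),g_{x_1}(y)).
\]
Throughout, the parameter lies in
\[
\Gamma=\{(a,b)\in(0,1)^2:\ (1+a)(1-b)<1,\ (1-a)(1+b)<1\}=\{(a,b)\in(0,1)^2:|a-b|<ab\}.
\]
These inequalities say that both invariant lines $\I\times\{i\}$, $i=0,1$, have negative normal Lyapunov exponent for Lebesgue measure. The region considered in \cite{GK25} is $\Gamma\cap(0,1/2)^2$. The blowout bifurcations take place on the curves $b=a/(1+a)$ and $b=a/(1-a)$. The reflection $(x,y)\mapsto(1-x,1-y)$ exchanges $a$ with $b$ and the two invariant lines with each other. We refer to this as \emph{symmetry}.

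For a word $w=w_1\dots w_n\in\{0,1\}^n$, let $I_w$ be the corresponding closed dyadic interval and put
\[
g_w=g_{w_n}\circ\dots\circ g_{w_1},\qquad h_j=g_j^{-1},\qquad h_w=g_w^{-1}=h_{w_1}\circ\dots\circ h_{w_n}.
\]
Let $X$ be the set of $(x,y)\in\I\times(0,1)$ such that $x$ is not a dyadic rational. Its complement in $\I^2$ is a countable union of segments. We write $F^n(x,y)=(f^nx,y_n)$ and $I_n(x)=I_{x_1\dots x_n}$.

\subsection{Invariant graphs and Lyapunov exponents}

The basins are $\B_i=\{(x,y):y_n\to i\}$, $i=0,1$. Put
\[
\phi^-(x)=\sup\{y:(x,y)\in\B_0\},\qquad \phi^+(x)=\inf\{y:(x,y)\in\B_1\},
\]
and write $\phi^*(x)$ for the common value when they agree. We consider the separating graph, the set of undecided points, and the set of orbits bounded away from both attractors:
\begin{gather*}
\Phi^*=\{(x,y)\in X:\phi^-(x)=y=\phi^+(x)\},\qquad \mathcal N=\I^2\setminus(\B_0\cup\B_1),\\
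\mathcal K=\{(x,y)\in X:\inf_n y_n(1-y_n)>0\}.
\end{gather*}

Let $\gamma^i(x)=\log g_{x_1}'(i)$ and $S_n^i(x)=\sum_{k<n}\gamma^i(f^kx)$. The normal Lyapunov exponent along $\I\times\{i\}$ is $\lambda^i(x)=\lim_n S^i_n(x)/n$, if this limit exists. Define
\[
M_0(s)=(1+a)^s+(1-b)^s,\qquad M_1(s)=(1-a)^s+(1+b)^s,\qquad \varrho_i=\min_{s}M_i(s)=M_i(s_i).
\]
On $\Gamma$ we have $M_i'(0)<0$, so $s_i>0$ and $1<\varrho_i<2$. Explicitly,
\[
s_0=\frac{\log(\beta/\alpha)}{\alpha+\beta},\qquad\text{where }\alpha=\log(1+a),\ \beta=-\log(1-b).
\]
Finally, let
\[
Z_n=\sum_{w\in\{0,1\}^n}h_w'(1/2).
\]

\begin{theorem}\label{T1}
For every $(a,b)\in\Gamma$ the limit $\varrho=\lim_{n}Z_n^{1/n}$ exists, and
\[
\dim_H\Phi^*=\dim_H\mathcal N=\dim_H\mathcal K=1+\log_2\varrho .
\]
\end{theorem}

The next theorem describes how $\varrho$ depends on the parameters.

\begin{theorem}\label{T2}
For every $(a,b)\in\Gamma$ we have $\max\{\varrho_0,\varrho_1\}\le\varrho<2$. Moreover:
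\begin{enumerate}
\item If $s_0\le(1-b)/(2-b)$, then $\varrho=\varrho_0$. If $s_1\le(1-a)/(2-a)$, then $\varrho=\varrho_1$.
\item If $a=b$, then
\[
\varrho_0=\varrho_1<\sqrt{1+a}+\sqrt{1-a}\le\varrho\le\sqrt{4-a^2}.
\]
The strict inequality $\varrho>\max\{\varrho_0,\varrho_1\}$ holds on an open neighborhood of the diagonal $\{a=b\}$ in $\Gamma$.
\end{enumerate}
\end{theorem}

Since $s_i$ tends to $0$ at the corresponding blowout curve, statement (1) applies near both curves. As $\Gamma$ is connected and $\varrho_0$ is real analytic, the two statements together show that $\dim_H\Phi^*$ is not a real analytic function of $(a,b)$.

\subsection{The stability index}

We use the standing hypothesis of \cite{GK25}. It is satisfied by Lebesgue measure for all $(a,b)\in\Gamma$.

\begin{condition*}[\textbf{H1}]
The measure $\nu$ is the Gibbs measure of a potential $\psi$ that is H\"older continuous as a function of the digit sequence. It satisfies $P(\psi)=0$ and $\int\gamma^i\,d\nu<0$ for $i=0,1$.
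\end{condition*}

The convex function $t\mapsto P(\psi+t\gamma^i)$ vanishes at $0$, has negative slope there, and tends to $\infty$. Its unique positive zero is the \emph{Loynes exponent} $t_i^*$.

\begin{theorem}\label{T3}
Under (H1), uniformly in $y\in(0,1)$,
\[
\nu\{x:(x,y)\in\B_1\}\asymp y^{t_0^*},\qquad \nu\{x:(x,y)\in\B_0\}\asymp(1-y)^{t_1^*}.
\]
\end{theorem}

Under (H1), $\phi^-=\phi^+$ holds $\nu$-almost everywhere \cite[Proposition~1.6]{Kel17}. Hence $\nu\{\phi^*<\epsilon\}\asymp\epsilon^{t_0^*}$ and $\nu\{\phi^*>1-\epsilon\}\asymp\epsilon^{t_1^*}$. This sharpens the logarithmic limits in \cite[Theorem~1]{Kel17} and \cite[Theorem~3]{GK25}. For independent digits, such bounds belong to Kesten--Goldie theory \cite{Gol91}.

\begin{definition}
With $U_\epsilon=[x-\epsilon,x+\epsilon]\times[y-\epsilon,y+\epsilon]$, let
\[
\Sigma^i_\epsilon(x,y)=\frac{(\nu\times\mathrm{Leb})(U_\epsilon\cap\B_i)}{(\nu\times\mathrm{Leb})(U_\epsilon)},\qquad
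\sigma^i_\nu(x,y)=\lim_{\epsilon\to0}\frac{\log\Sigma_\epsilon^i(x,y)}{\log\epsilon}.
\]
If both limits exist, the \emph{stability index} is $\sigma_\nu=\sigma_\nu^1-\sigma_\nu^0$.
\end{definition}

For non-dyadic $x$, let $n_1<n_2<\dots$ be the times $n$ at which $x_n\ne x_{n+1}$. We say that $x$ has \emph{short runs} if $n_{j+1}/n_j\to1$.

\begin{theorem}\label{T4}
Assume (H1) and let $(x,y)\in X$.
\begin{enumerate}
\item If $\sigma_\nu(x,y)>0$, then $(x,y)\in\B_0$. If $\sigma_\nu(x,y)<0$, then $(x,y)\in\B_1$.
\item If $(x,y)\in\B_0$ and $\sigma_\nu(x,y)$ exists, then $\lambda^0(x)$ exists and
\[
\sigma_\nu(x,y)=-t_0^*\lambda^0(x)/\log 2 .
\]
Conversely, if $(x,y)\in\B_0$, $\lambda^0(x)$ exists and $x$ has short runs, then $\sigma_\nu(x,y)$ exists. Short runs are automatic here if $\lambda^0(x)>\log(1-b)$. The symmetric statements hold on $\B_1$, with $\sigma_\nu=t_1^*\lambda^1/\log2$.
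\item If $(x,y)\in\mathcal K$, then $\sigma_\nu(x,y)=0$.
\end{enumerate}
\end{theorem}

We now turn to the level sets in the phase space and in the base:
\begin{align*}
E(\sigma)&=\{(x,y)\in X:\sigma_\nu(x,y)=\sigma\},\\
A_0(\sigma)&=\{x:\phi^-(x)>0\text{ and }(x,y)\in E(\sigma)\text{ for all }0<y<\phi^-(x)\},\\
A_1(\sigma)&=\{x:\phi^+(x)<1\text{ and }(x,y)\in E(-\sigma)\text{ for all }\phi^+(x)<y<1\}.
\end{align*}
Put $\bar\sigma_0=-t_0^*\log_2(1-b)$ and $\bar\sigma_1=-t_1^*\log_2(1-a)$. For $0\le\sigma\le\bar\sigma_i$ define
\[
p_i(\sigma)=\frac{\bar\sigma_i-\sigma}{t_i^*\,d_i},\qquad d_0=\log_2\frac{1+a}{1-b},\quad d_1=\log_2\frac{1+b}{1-a},\qquad D_i(\sigma)=H(p_i(\sigma)),
\]
where $H(p)=-p\log_2p-(1-p)\log_2(1-p)$. From $M_i'(s_i)=0$ one obtains $D_i(0)=\log_2\varrho_i$.

\begin{theorem}\label{T5}
For every $(a,b)\in\Gamma$ and every $\nu$ satisfying (H1),
\[
\dim_H E(\sigma)=\begin{cases}
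1+D_0(\sigma),&0<\sigma\le\bar\sigma_0,\\
1+\log_2\varrho,&\sigma=0,\\
1+D_1(-\sigma),&-\bar\sigma_1\le\sigma<0,
\end{cases}
\]
and $E(\sigma)=\emptyset$ for all other $\sigma$. Moreover, $\dim_HA_i(\sigma)=D_i(\sigma)$ on the whole closed interval $0\le\sigma\le\bar\sigma_i$.
\end{theorem}

Theorems~\ref{T2} and \ref{T5} have the following consequence.

\begin{corollary}
The one-sided limits of $\sigma\mapsto\dim_HE(\sigma)$ at $0$ are $1+\log_2\varrho_0$ and $1+\log_2\varrho_1$. Near the blowout curves, $\dim_HE(0)$ equals the larger of the two. On an open neighborhood of the diagonal $a=b$, it is strictly larger than both.
\end{corollary}

\begin{remark}
The function $D_0$ is the Legendre transform of $T(q)=\log_2M_0(qt_0^*)$, and the levels $0<\sigma<\bar\sigma_0$ correspond to $q<q^*=s_0/t_0^*$. Thus the formulas for $\dim_HA_i(\sigma)$ on the open intervals are those of \cite[Theorems~5 and~6]{GK25}. By Theorem~\ref{T4}, the range $q>q^*$ printed in Theorem~5 there has to be read as $q<q^*$. Our proofs do not use the results of \cite{GK25}. We do not locate the transition between the two regimes of Theorem~\ref{T2} exactly, and we treat only the doubling map in the base.
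\end{remark}

\section{Dimension of the separating graph}\label{s3}

\subsection{Distortion estimates}

Let
\[
L(y)=\log\frac y{1-y},\qquad K_\delta=[\delta,1-\delta],\qquad \Omega=\mathbb C\setminus\bigl((-\infty,0]\cup[1,\infty)\bigr).
\]
The critical values of $g_0$ and $g_1$ are $v_0=(1+a)^2/(4a)>1$ and $v_1=-(1-b)^2/(4b)<0$.

\begin{lemma}\label{fiber}
\begin{enumerate}
\item In the coordinate $L$, the derivatives of $g_0$ and $g_1$ lie in $(1,\theta]$, where $\theta=1+\max\{a,b\}<2$. For every non-empty word $w$, the function $L(g_w(y))-L(y)$ increases strictly from $\log g_w'(0)$ to $-\log g_w'(1)$ on $(0,1)$. In particular, $g_0$ increases $L$ and $g_1$ decreases $L$, by amounts bounded away from $0$ and $\infty$.
\item Each $h_w$ extends to a univalent self-map of $\Omega$. For fixed $\delta$, we have $h_w'(y)\asymp h_w'(1/2)$ uniformly in $w$ and $y\in K_\delta$. Also, $2^{-|w|}\le h_w'\le C^{|w|}$ on $\I$.
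\end{enumerate}
\end{lemma}

\begin{proof}
In the coordinate $L$ the derivative of $g_0$ is
\[
1+\frac{ay}{1+a(1-y)}\cdot\frac{a(1-y)}{1-ay}\in(1,1+a].
\]
The case of $g_1$ is symmetric, and the rest of (1) follows.

The vertical line through the critical point of $g_j$ bounds a half-plane containing $\I$. The map $g_j$ sends this half-plane conformally onto the plane slit along a real ray starting at $v_j$, and it preserves the sign of the imaginary part there. Hence $h_j$ maps $\Omega$ univalently into itself. Koebe's distortion theorem gives the uniform comparison. The last bounds follow from $c\le g_j'\le2$ on $\I$.
\end{proof}

Put $R(x)=\sum_{n\ge0}\e^{S_n^0(x)}$ and $\mathcal R_i=\{x:\limsup_n S_n^i(x)/n\ge0\}$.

\begin{lemma}\label{linear}
Let $(x,y)\in X$.
\begin{enumerate}
\item There is a constant $c_0>0$ such that $yR(x)\le c_0$ implies $(x,y)\in\B_0$.
\item If $(x,y)\in\B_0$, then $\log y_n=S_n^0(x)+o(n)$. If in addition $x\notin\mathcal R_0$, then $y<\phi^-(x)$.
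\item $\dim_H\mathcal R_i\le\log_2\varrho_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\log(g_j(y)/y)=\log g_j'(0)+O(y)$, we have
\begin{equation}\label{lin}
\bigl|\log(y_n/y)-S_n^0(x)\bigr|\le C\sum_{k<n}y_k .
\end{equation}
If $2CyR(x)\le\log2$, induction gives $y_n\le2y\e^{S_n^0(x)}\to0$. This proves (1).

The first part of (2) is immediate from \eqref{lin}. If also $x\notin\mathcal R_0$, then $y_n$ decays exponentially, so $y_n\asymp\e^{S_n^0(x)}$ by \eqref{lin}. Therefore $y_nR(f^nx)\asymp\sum_{k\ge n}\e^{S_k^0(x)}\to0$. By (1), $(f^nx,2y_n)\in\B_0$ for large $n$. Pulling this point back gives $y<\phi^-(x)$.

For (3), let $\eta>0$. Since $\sum_{|w|=n}g_w'(i)^{s_i}=\varrho_i^n$, at most $\e^{s_i\eta n}\varrho_i^n$ words of length $n$ satisfy $\log g_w'(i)\ge-\eta n$. Each point of $\mathcal R_i$ lies in infinitely many of the corresponding intervals $I_w$. Now let $\eta\to0$.
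\end{proof}

\subsection{Exponential separation}

Call $(W,J)$ a \emph{contracting system} if $W\subset\{0,1\}^N$ for some $N$, $J\subset(0,1)$ is a non-degenerate compact interval containing $1/2$, and the maps $h_w$, $w\in W$, satisfy $h_w(J)\subset J$, have derivative at most $1/2$ on $J$, and have no common fixed point in $J$. We write
\[
\kappa=\min_{w\in W}\min_Jh_w' .
\]

We use two results from the literature. The first is \cite[Theorem~1.2]{Rap24}; the exact dimensionality in it is due to \cite{FH09}.

\begin{proposition}[Rapaport]\label{rap}
Let $\{\varphi_i\}_{i\in\Lambda}$ be finitely many real analytic self-maps of a compact interval $J$, with $0<|\varphi_i'|<1$ and without a common fixed point. Suppose that, for some $c>0$ and infinitely many $n$,
\[
\sup_J|\varphi_{u_1}\circ\dots\circ\varphi_{u_n}-\varphi_{u'_1}\circ\dots\circ\varphi_{u'_n}|\ge c^n\quad\text{for all distinct }u,u'\in\Lambda^n .
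\]
Let $(p_i)$ be a positive probability vector, and let $\mu=\sum_ip_i\,\mu\circ\varphi_i^{-1}$ be the stationary measure. Then the local dimension of $\mu$ exists almost everywhere and equals
\[
\min\Bigl\{1,\ \frac{\sum_i p_i\log p_i}{\sum_i p_i\int\log|\varphi_i'|\,d\mu}\Bigr\}.
\]
\end{proposition}

The second is classical \cite[Chapter~2]{Hay64}. A value $v\in\mathbb C$ is \emph{totally ramified} for an entire function $\Pi$ if $\Pi'$ vanishes at every solution of $\Pi(z)=v$. Nevanlinna's theorem states that a non-constant entire function has at most two totally ramified values in $\mathbb C$.

Fix a contracting system, and let $T$ be the shift on $W^{\mathbb N}$. For $\xi\in W^{\mathbb N}$ put
\[
h^\xi_n=h_{\xi_n}\circ\dots\circ h_{\xi_1},\qquad G_{\xi,n}=\frac{h_n^\xi-h_n^\xi(1/2)}{(h_n^\xi)'(1/2)} .
\]
These functions belong to the compact family $\mathcal S$ of univalent functions $G$ on $\Omega$ with $G(1/2)=0$ and $G'(1/2)=1$. We have
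\[
\frac{G_{\xi,n}''}{G_{\xi,n}'}=\sum_{k=1}^n\Bigl(\frac{h_{\xi_k}''}{h_{\xi_k}'}\circ h^\xi_{k-1}\Bigr)\,(h^\xi_{k-1})',
\]
and the $k$-th term is $O(2^{-k})$ on $J$. By compactness and the identity theorem, $G_{\xi,n}$ converges locally uniformly on $\Omega$ to some $G_\xi\in\mathcal S$, and $\xi\mapsto G_\xi$ is continuous. By construction,
\begin{equation}\label{fe}
G_{T^n\xi}\circ h_n^\xi=\alpha_nG_\xi+\beta_n,\qquad \beta_n=G_{T^n\xi}(h_n^\xi(1/2)),\qquad c\kappa^n\le\alpha_n\le C2^{-n}.
\end{equation}
The bounds on $\alpha_n$ hold because $|G'|\asymp1$ on $J$, uniformly in $G\in\mathcal S$.

\begin{lemma}\label{distinct}
If $\xi\ne\xi'$, then $G_\xi\ne G_{\xi'}$.
\end{lemma}

\begin{proof}
Define letters $j_1,j_2,\dots\in\{0,1\}$ by spelling out $h_n^\xi=h_{j_{nN}}\circ\dots\circ h_{j_1}$ for all $n$. Consider the non-constant germs at $0$
\[
\Pi_k=h_{j_k}\circ\dots\circ h_{j_1}\circ G_\xi^{-1},\qquad\text{which satisfy}\qquad \Pi_k=g_{j_{k+1}}\circ\Pi_{k+1}.
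\]
By \eqref{fe}, $\Pi_{nN}(z)=G_{T^n\xi}^{-1}(\beta_n+\alpha_nz)$. By Koebe's one-quarter theorem, $G_{T^n\xi}(\Omega)$ contains a disc around $\beta_n$ of a radius $r>0$ independent of $n$. So $\Pi_{nN}$ is holomorphic on $|z|<r/\alpha_n$. Since the $g_j$ are polynomials, the same is true of every $\Pi_k$ with $k\le nN$. Letting $n\to\infty$, we see that all $\Pi_k$ are entire.

Define $j_k'$ and $\widetilde\Pi_k$ in the same way from $\xi'$, and suppose that $G_\xi=G_{\xi'}$. Let $k$ be the first index with $j_k\neq j_k'$, say $j_k=0$ and $j_k'=1$. Then $\Pi_{k-1}=\widetilde\Pi_{k-1}$, that is,
\[
g_0\circ\Pi_k=g_1\circ\widetilde\Pi_k .
\]
Since $v_1\ne v_0$, the equation $g_0(u)=v_1$ has two distinct solutions, and $g_0'\neq0$ at both. Suppose that $\Pi_k(z)$ is one of them. Then $\widetilde\Pi_k(z)$ is the critical point of $g_1$, and differentiating the identity gives $\Pi_k'(z)=0$. So both solutions are totally ramified values of $\Pi_k$.

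On the other hand, $\Pi_k=g_j\circ\Pi_{k+1}$ with $j=j_{k+1}$, so $v_j$ is totally ramified as well. It differs from the two previous values. Indeed, $g_0(v_1)\ne v_1$ because $g_0$ fixes only $0$ and $1$, and $g_0(v_0)>0>v_1$ because $0<v_0<(1+a)/a$. Three totally ramified values contradict Nevanlinna's theorem.
\end{proof}

\begin{proposition}\label{sep}
Every contracting system satisfies the hypotheses of Proposition~\ref{rap}.
\end{proposition}

\begin{proof}
Only the separation needs proof. Consider the functions $Q=G_\xi-tG_{\xi'}$ with $\xi_1\ne\xi_1'$ and $0\le t\le1$. They form a compact family of holomorphic functions on $\Omega$. None of them is constant: we have $Q(1/2)=0$ and $Q'(1/2)=1-t$, and Lemma~\ref{distinct} covers the case $t=1$. By compactness there are $m\in\mathbb N$ and $c>0$ such that
\[
\max_{1\le j\le m}|Q^{(j)}(y)|\ge c\qquad\text{for all such }Q\text{ and all }y\in J .
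\]
Also $|Q^{(m+1)}|\le C$ on $J$. Apply Taylor's formula and the equivalence of norms on the polynomials of degree at most $m$. For every interval $J'\subset J$ and every constant $d$ we obtain
\begin{equation}\label{remez}
\sup_{J'}|Q+d|\ge c|J'|^m .
\end{equation}
(The remainder is negligible for short intervals, and the general case follows by passing to a subinterval.)

Let $u\ne u'\in W^n$, and write $h_u=h_{u_1}\circ\dots\circ h_{u_n}$. Let $k$ be the largest index with $u_k\ne u_k'$, and put $\varphi=h_{u_{k+1}}\circ\dots\circ h_{u_n}$. Fix $\omega\in W^{\mathbb N}$ and set $\xi=(u_k,\dots,u_1,\omega)$ and $\xi'=(u'_k,\dots,u'_1,\omega)$. By \eqref{fe}, after exchanging $u$ and $u'$ if necessary,
\[
G_\omega\circ h_u-G_\omega\circ h_{u'}=\alpha_k\,(G_\xi-tG_{\xi'}+d)\circ\varphi
\]
for some $t\in(0,1]$ and $d\in\mathbb R$, with $\alpha_k\ge c\kappa^n$. The interval $\varphi(J)$ has length at least $\kappa^n|J|$, and $G_\omega$ is Lipschitz on $J$. Hence \eqref{remez} gives $\sup_J|h_u-h_{u'}|\ge c\kappa^{(m+1)n}$.
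\end{proof}

\subsection{Proof of Theorem \ref{T1}}

Put
\[
\varrho_*=\max\{1,2^{\dim_H\mathcal K-1}\}\le2 .
\]
The next four lemmas lead to $\limsup_n Z_n^{1/n}\le\varrho_*$.

\begin{lemma}\label{slice}
For every contracting system, $\kappa\,\#W\le\varrho_*^N$.
\end{lemma}

\begin{proof}
We may assume $\kappa\#W>1$. Give $W^{\mathbb N}$ the uniform Bernoulli measure $\mathbb P$. For $\zeta\in W^{\mathbb N}$, let $x(\zeta)$ be the number whose binary expansion is the concatenation $\zeta_1\zeta_2\cdots$, and let $y(\zeta)=\lim_n h_{\zeta_1}\circ\dots\circ h_{\zeta_n}(1/2)$. Then $g_{\zeta_1}(y(\zeta))=y(T\zeta)\in J$, so the fiber orbit stays in a compact subset of $(0,1)$. By Lemma~\ref{fiber}(1), the digits are not eventually constant. Hence $z(\zeta)=(x(\zeta),y(\zeta))\in\mathcal K$.

The law $\mu$ of $y(\zeta)$ is the stationary measure for the uniform weights. Its Lyapunov exponent is at most $-\log\kappa<\log\#W$. By Propositions~\ref{rap} and \ref{sep}, $\mu$ has local dimension $1$ almost everywhere. So for $\eta\in(0,1)$ there are a set $Y\subset W^{\mathbb N}$ of positive measure and a constant $C$ such that
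\[
\mu(B(y(\zeta),r))\le Cr^{1-\eta}\qquad(\zeta\in Y,\ r>0).
\]

Suppose that $T^n\zeta\in Y$ and that $z(\zeta')$ lies in the same dyadic square of side $2^{-nN}$ as $z(\zeta)$. Then $\zeta'$ and $\zeta$ share their first $n$ blocks, and $|y(T^n\zeta')-y(T^n\zeta)|\le2^{-nN}\kappa^{-n}$. The $z_*\mathbb P$-measure of this square is therefore at most
\[
C\,(\#W)^{-n}\bigl(2^{-nN}\kappa^{-n}\bigr)^{1-\eta}.
\]
For almost every $\zeta$, the set of $n$ with $T^n\zeta\in Y$ has a positive density, by the ergodic theorem. So the ratio of its consecutive elements tends to $1$, and the estimate along these times bounds the lower local dimension over all dyadic scales. Billingsley's lemma \cite[Section~1.4]{BP17} gives
\[
\dim_H\mathcal K\ge\frac{\log_2\#W+(1-\eta)(N+\log_2\kappa)}N .
\]
Let $\eta\to0$.
\end{proof}

Let $Z_n(\delta)$ be the sum of $h_w'(1/2)$ over the words of length $n$ with $h_w(1/2)\in K_\delta$.

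\begin{lemma}\label{close}
There is a constant $C$ such that $Z_n(\delta)\le Cn\,\delta^{-C}\varrho_*^n$ for all $n\ge1$ and $0<\delta\le1/4$.
\end{lemma}

\begin{proof}
By Lemma~\ref{fiber}(1), the function $L(h_{01}(y))-L(y)$ decreases strictly from $-\log((1+a)(1-b))>0$ to $\log((1-a)(1+b))<0$. So $h_{01}$ has a unique fixed point $q\in(0,1)$. Outside any neighborhood of $q$, it moves $L(y)$ towards $L(q)$ by at least a fixed amount. The same holds for $h_{10}$, whose fixed point is $q'=h_1(q)\ne q$.

Fix a compact interval $J\subset(0,1)$ with $1/2$, $q$ and $q'$ in its interior. Choose disjoint intervals $O,O'\subset J$ around $q,q'$. By Lemma~\ref{fiber}(2), we can take them so short that $h_u'\le1/2$ on $J$ whenever $h_u(J)\subset O$ or $h_u(J)\subset O'$.

The maps $h_w$ do not expand the coordinate $L$. Therefore $h_w(1/2)\in K_\delta$ implies $h_w(J)\subset K_{c\delta}$. There is an integer $m\le C\log(1/\delta)$ with $h_{01}^m(K_{c\delta})\subset O$ and $h_{10}^m(K_{c\delta})\subset O'$.

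Assume $Z_n(\delta)>0$. Sort the words contributing to $Z_n(\delta)$ into at most $Cn$ classes, in each of which $h_w'(1/2)$ lies in an interval $[\tau,2\tau]$. Some class $W_0$ satisfies $\tau\#W_0\ge Z_n(\delta)/(Cn)$. Put
\[
W=\{(01)^mw,\ (10)^mw:\ w\in W_0\}.
\]
Then $(W,J)$ is a contracting system; there is no common fixed point because $O\cap O'=\emptyset$. It has $N=n+2m$ and $\kappa\ge c\,4^{-m}\tau$. Lemma~\ref{slice} gives $c\,4^{-m}Z_n(\delta)/n\le\varrho_*^{n+2m}\le4^m\varrho_*^n$.
\end{proof}

\begin{lemma}\label{edge}
We have $\varrho_*\ge\max\{\varrho_0,\varrho_1\}$. In particular, $\dim_H\mathcal K=1+\log_2\varrho_*$.
\end{lemma}

\begin{proof}
By symmetry it suffices to consider $\varrho_0$. Choose letters $j_1,\dots,j_n$ independently, with probabilities $g_j'(0)^{s_0}/\varrho_0$. Since $M_0'(s_0)=0$, the random walk $\Xi_k=\sum_{l\le k}\log g_{j_l}'(0)$ is centered. By Kolmogorov's inequality there is a constant $\Delta>0$ such that $\max_{k\le n}|\Xi_k|\le\Delta\sqrt n$ with probability at least $1/2$. A single sequence has probability $\varrho_0^{-n}\e^{s_0\Xi_n}$. Hence at least $\frac12\varrho_0^n\e^{-s_0\Delta\sqrt n}$ sequences satisfy this bound.

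For large $n$, choose $m=O(\sqrt n)$ such that $z_0=h_0^m(1/2)$ lies in $[\frac12\e^{-3\Delta\sqrt n},\e^{-3\Delta\sqrt n}]$. For a sequence as above, put $z_k=h_{j_k}(z_{k-1})$. Both $\log(h_j(y)/y)$ and $\log h_j'(y)$ equal $-\log g_j'(0)+O(y)$, and $n\e^{-\Delta\sqrt n}\to0$. By induction on $k\le n$,
\[
|\log(z_k/z_0)+\Xi_k|\le1,\qquad \e^{-5\Delta\sqrt n}\le z_k\le\e^{-\Delta\sqrt n}.
\]
It follows that the word $w=j_n\dots j_10^m$ satisfies $h_w'(1/2)\ge2^{-m}\e^{-\Delta\sqrt n-1}$. Consequently
\[
Z_{n+m}\bigl(\e^{-5\Delta\sqrt n}\bigr)\ge\varrho_0^n\,\e^{-O(\sqrt n)},
\]
and Lemma~\ref{close} yields $\varrho_0\le\varrho_*$. The last assertion follows because $\varrho_0>1$.
\end{proof}

We shall use twice the following drift inequality, which is proved by induction. If $\mathcal A$ is a positive linear operator on functions and $r>0$, then
\begin{equation}\label{drift}
\mathcal AV\le rV+B\mathbf 1_{K_\delta}\quad\Longrightarrow\quad \mathcal A^nV\le r^nV+B\sum_{k<n}r^{n-1-k}\mathcal A^k\mathbf 1_{K_\delta}.
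\end{equation}

\begin{lemma}\label{total}
We have $\limsup_nZ_n^{1/n}\le\varrho_*$.
\end{lemma}

\begin{proof}
Let $\mathcal LV=\sum_jh_j'\cdot V\circ h_j$. Then $Z_n=\mathcal L^n1(1/2)$ and $Z_n(\delta)=\mathcal L^n\mathbf 1_{K_\delta}(1/2)$. The function $V(y)=y^{-1-s_0}(1-y)^{-1-s_1}\ge1$ satisfies
\[
\frac{\mathcal LV(y)}{V(y)}\longrightarrow\sum_jg_j'(i)^{s_i}=\varrho_i\qquad\text{as }y\to i,\quad i=0,1 .
\]
Let $r>\varrho_*$. By Lemma~\ref{edge}, $\mathcal LV\le rV+B\mathbf 1_{K_\delta}$ for suitable $\delta$ and $B$. Now \eqref{drift} and Lemma~\ref{close} give $Z_n\le\mathcal L^nV(1/2)=O(r^n)$.
\end{proof}

We can now complete the proof. By Lemma~\ref{fiber}(2), the set
\[
Y_n(\delta)=\bigcup_{|w|=n}I_w\times h_w(K_\delta)
\]
is covered by $\sum_{|w|=n}(1+2^n|h_w(K_\delta)|)\le C_\delta2^nZ_n$ squares of side $2^{-n}$. Every point of $\mathcal K$ belongs, for some $\delta$, to $Y_n(\delta)$ for all $n$. Hence $\dim_H\mathcal K\le1+\log_2\liminf_n Z_n^{1/n}$. Together with Lemmas~\ref{edge} and \ref{total}, this shows that $\varrho$ exists and equals $\varrho_*$.

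If $(x,y)\in\mathcal N$, the sequence $L(y_n)$ has bounded increments and tends neither to $+\infty$ nor to $-\infty$. So it has a bounded subsequence, and for some $\delta$ the point lies in $Y_n(\delta)$ for infinitely many $n$. Since $\sum_n2^nZ_n2^{-nd}<\infty$ for $d>1+\log_2\varrho$, we obtain $\dim_H\mathcal N\le1+\log_2\varrho$. Equality holds because $\mathcal K\subset\mathcal N$.

Next, let $(x,y)\in\mathcal K$ and $y<y'<1$. In the coordinate $L$, both fiber maps have derivative greater than $1$ everywhere and at least $1+c$ within distance $1$ of the orbit $(L(y_n))$. So $L(y_n')-L(y_n)$ grows by a fixed positive amount at each step, and $(x,y')\in\B_1$. Likewise, all points below $y$ lie in $\B_0$. Thus $\mathcal K\subset\Phi^*$. Conversely, Lemma~\ref{linear}(2) and symmetry give
\[
\Phi^*\subset\mathcal N\cup\bigl((\mathcal R_0\cup\mathcal R_1)\times\I\bigr).
\]
By Lemmas~\ref{linear}(3) and \ref{edge},
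\begin{equation}\label{union}
\dim_H\Bigl(\mathcal N\cup\bigl((\mathcal R_0\cup\mathcal R_1)\times\I\bigr)\Bigr)=1+\log_2\varrho .
\end{equation}
This proves Theorem~\ref{T1}. \qed

\subsection{Proof of Theorem \ref{T2}}

The inequality $\varrho\ge\max\{\varrho_0,\varrho_1\}$ is Lemma~\ref{edge}. The other bounds come from test functions for the operator $\mathcal TV=V\circ g_0+V\circ g_1$. Put $V_*(y)=y^{s_0}(1-y)^{s_1}$.

\begin{lemma}\label{test}
Let $V$ be a positive, bounded and continuous function on $(0,1)$, and let $r>0$.
\begin{enumerate}
\item If $\mathcal TV\le rV$, then $\varrho\le r$.
\item If $\mathcal TV\ge rV$ and $V\le V_*$, then $\varrho\ge r$.
\end{enumerate}
\end{lemma}

\begin{proof}
For fixed $\delta\le1/4$ we have $\int_0^1\mathcal T^n\mathbf 1_{K_\delta}\,dy=\sum_{|w|=n}|h_w(K_\delta)|\asymp Z_n$. Since $\mathbf 1_{K_{1/4}}\le CV$, statement (1) follows.

For (2), let $r'>\varrho$. As $y\to i$, the quotient $\mathcal TV_*/V_*$ tends to $\varrho_i\le\varrho$. So $\mathcal TV_*\le r'V_*+2\cdot\mathbf 1_{K_\delta}$ for some $\delta$. By \eqref{drift},
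\[
r^n\int_0^1 V\,dy\le\int_0^1\mathcal T^nV_*\,dy\le (r')^n+C\sum_{k<n}(r')^{n-1-k}Z_k=O((r')^n).\qedhere
\]
\end{proof}

To prove $\varrho<2$, consider the bounded functions $\chi_j(y)=\log\frac{g_j(y)(1-g_j(y))}{y(1-y)}$. Using $\log(1+t)\le t$ and $|1-2y|\le y^2+(1-y)^2$, we find
\[
\chi_0(y)+\chi_1(y)\le(a-b)(1-2y)-ab\bigl(y^2+(1-y)^2\bigr)\le-\tfrac12(ab-|a-b|)<0 .
\]
For $V=(y(1-y))^s$ with small $s>0$, it follows that $\sup\mathcal TV/V=\sup(\e^{s\chi_0}+\e^{s\chi_1})<2$. Lemma~\ref{test}(1) gives $\varrho<2$.

For $0<s<1$ let $V_s(y)=y^s(1-y)^{1-s}$. Then $\mathcal TV_s=Q_sV_s$, where
\[
Q_s(y)=(1+a(1-y))^s(1-ay)^{1-s}+(1-b(1-y))^s(1+by)^{1-s}.
\]
Each summand is a weighted geometric mean of positive affine functions, so $Q_s$ is concave on $\I$. Its boundary values are $Q_s(0)=M_0(s)$ and $Q_s(1)=M_1(1-s)$.

\medskip\noindent\emph{Statement (1).}
Take $s=s_0\le(1-b)/(2-b)<1/2$. With $\alpha=\log(1+a)$ and $\beta=-\log(1-b)$, differentiation gives
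\[
Q_s'(0)=-(1+a)^s\int_0^\alpha\bigl(s\e^{-\tau}+(1-s)\e^{\tau}\bigr)d\tau+(1-b)^s\int_0^\beta\bigl(s\e^{\tau}+(1-s)\e^{-\tau}\bigr)d\tau .
\]
The first integrand is at least $\cosh\tau\ge1$. The second is convex, equals $1$ at $\tau=0$, and is at most $1$ at $\tau=\beta$ by the assumption on $s_0$. Hence
\[
Q_s'(0)\le-(1+a)^s\alpha+(1-b)^s\beta=-M_0'(s_0)=0 .
\]
By concavity, $Q_s\le Q_s(0)=\varrho_0$ on $\I$, and Lemma~\ref{test}(1) gives $\varrho\le\varrho_0$. The assertion on $\varrho_1$ follows by symmetry.

\medskip\noindent\emph{Statement (2).}
If $s_0,s_1\le1/2$, then $V_{1/2}\le V_*$. By concavity and Lemma~\ref{test}(2), in this case
\begin{equation}\label{lower}
\varrho\ge\min_\I Q_{1/2}=\min\{M_0(1/2),M_1(1/2)\}.
\end{equation}
Now let $a=b$, so that $M_0=M_1$. We have $M_0'(1/2)=k(a)$, where
\[
k(a)=\sqrt{1+a}\,\log(1+a)+\sqrt{1-a}\,\log(1-a).
\]
Here $k(0)=k'(0)=0$, and for $0<a<1$,
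\[
4k''(a)=\frac{-\log(1-a)}{(1-a)^{3/2}}-\frac{\log(1+a)}{(1+a)^{3/2}}>0 .
\]
Thus $M_0'(1/2)>0$. It follows that $s_0=s_1<1/2$ and $\varrho_0=\varrho_1<M_0(1/2)=\sqrt{1+a}+\sqrt{1-a}$, so \eqref{lower} gives the lower bound. The concave function $Q_{1/2}$ is symmetric about $1/2$, so its maximum is $Q_{1/2}(1/2)=\sqrt{4-a^2}$. Lemma~\ref{test}(1) gives the upper bound.

Finally, the conditions $s_0,s_1<1/2$ and $\min_iM_i(1/2)>\max_i\varrho_i$ are open in $(a,b)$ and hold on the diagonal. By \eqref{lower}, they imply $\varrho>\max_i\varrho_i$. \qed

\section{Sharp Loynes bounds and the stability index}\label{s4}

We use standard properties of Gibbs measures \cite{Bow75}. For all words $w$, all Borel sets $Y\subset\I$ and $j=0,1$,
\begin{equation}\label{gibbs}
\nu(I_w\cap f^{-|w|}Y)\asymp\nu(I_w)\nu(Y),\qquad \nu(I_{wj})\ge c\,\nu(I_w).
\end{equation}
For fixed $t$, we also have $\int\e^{tS_n^0}d\nu\asymp\e^{nP(\psi+t\gamma^0)}$.

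\subsection{Proof of Theorem \ref{T3}}

By symmetry it suffices to prove the first estimate. Write $t=t_0^*$ and $S_n=S_n^0$. We begin with the Cram\'er--Lundberg change of measure. The Gibbs measure $\tilde\nu$ of $\psi+t\gamma^0$ satisfies $\tilde\nu(I_w)\asymp\nu(I_w)g_w'(0)^t$. Moreover, $\int\gamma^0d\tilde\nu$ is the slope of the pressure function at $t$, which is positive.

For $\Lambda\ge0$, let $\mathcal W_\Lambda$ be the set of words $w$ such that $\log g_w'(0)\ge\Lambda$ and no proper prefix of $w$ has this property. The intervals $I_w$, $w\in\mathcal W_\Lambda$, do not overlap. They have full $\tilde\nu$-measure by the ergodic theorem. Since $g_w'(0)\asymp\e^\Lambda$ for $w\in\mathcal W_\Lambda$,
\begin{equation}\label{cl}
\nu\Bigl\{\sup_{n\ge0}S_n\ge\Lambda\Bigr\}=\sum_{w\in\mathcal W_\Lambda}\nu(I_w)\asymp\e^{-t\Lambda}.
\end{equation}

\medskip\noindent\emph{Upper bound.}
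For $j\in\mathbb Z$, let $N_j(x)$ be the number of $n\ge0$ with $S_n(x)\in[j,j+1)$. Then $\nu\{N_j\ge1\}\le C\e^{-tj}$; this follows from \eqref{cl} for $j\ge0$ and is trivial for $j<0$. Since $P(\psi+\frac t2\gamma^0)<0$, Markov's inequality gives $\nu\{S_l>-1\}\le C\e^{-cl}$.

If $N_j(x)\ge m\ge1$ and $k$ is the time of the first visit to $[j,j+1)$, then $S_l(f^kx)>-1$ for some $l\ge m-1$. Decomposing according to the word $x_1\dots x_k$ and using \eqref{gibbs}, we obtain
\[
\nu\{N_j\ge m\}\le C\e^{-tj}\e^{-cm}.
\]
Let $\Lambda\in\mathbb N$. If $\sup_n S_n<\Lambda$ and $N_j<\e^{(\Lambda-j)/2}$ for all $j<\Lambda$, then
\[
R\le\sum_{j<\Lambda}\e^{j+1}\e^{(\Lambda-j)/2}\le5\e^\Lambda .
\]
Therefore
\[
\nu\{R>5\e^\Lambda\}\le C\e^{-t\Lambda}\Bigl(1+\sum_{i\ge1}\e^{ti}\exp(-c\e^{i/2})\Bigr)\le C\e^{-t\Lambda}.
\]
By Lemma~\ref{linear}(1),
\begin{equation}\label{upper}
\nu\{x:(x,y)\notin\B_0\}\le\nu\{R>c_0/y\}\le Cy^t .
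\end{equation}
This contains the upper bound.

\medskip\noindent\emph{Lower bound.}
The function $u(y)=\nu\{x:(x,y)\in\B_1\}$ is non-decreasing. By the symmetric version of \eqref{upper}, there is $\bar y<1$ with $u(\bar y)\ge1/2$. For $y<\bar y$ put $\Lambda=L(\bar y)-L(y)$. For $w\in\mathcal W_\Lambda$, Lemma~\ref{fiber}(1) gives
\[
L(g_w(y))\ge L(y)+\log g_w'(0)\ge L(\bar y).
\]
By \eqref{gibbs} and \eqref{cl}, it follows that $u(y)\ge c\sum_{w\in\mathcal W_\Lambda}\nu(I_w)u(\bar y)\ge cy^t$. \qed

\subsection{Proof of Theorem \ref{T4}}

The measure $\nu$ need not be doubling, so intervals centered at $x$ have to be compared with dyadic intervals with some care.

\begin{lemma}\label{local}
Let $(x,y)\in X$. If $k$ is sufficiently large and $I_{k'}(x)\subset[x-\epsilon,x+\epsilon]\subset I_k(x)$ with $k'>k$, then
\[
|\log\Sigma^1_\epsilon(x,y)-t_0^*\log y_k|+|\log\Sigma_\epsilon^0(x,y)-t_1^*\log(1-y_k)|\le C(k'-k).
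\]
\end{lemma}

\begin{proof}
Let $|y'-y|\le\epsilon\le2^{-k}$, and put $y'_n=g_{x_1\dots x_n}(y')$. By Lemma~\ref{fiber}(1), $|L(y_k')-L(y_k)|\le C_y(\theta/2)^k\le1$ for large $k$. Hence $y_k'\asymp y_k$, and $y'_{k'}\ge c^{k'-k}y_k$. By \eqref{gibbs} and Theorem~\ref{T3}, for every $n$,
\[
\nu\{x'\in I_n(x):(x',y')\in\B_1\}\asymp\nu(I_n(x))\,(y_n')^{t_0^*}.
\]
Use this with $n=k$ for the upper bound and with $n=k'$ for the lower bound, and integrate over $y'$. Since $\nu(I_{k'}(x))\ge c^{k'-k}\nu(I_k(x))$, the estimate for $\Sigma^1_\epsilon$ follows. The estimate for $\Sigma^0_\epsilon$ is symmetric.
\end{proof}

Let $\epsilon_j=2^{-n_j-1}$. Since $x_{n_j}\ne x_{n_j+1}$, the point $x$ lies in the middle half of $I_{n_j-1}(x)$. Thus
\[
I_{n_j+1}(x)\subset[x-\epsilon_j,x+\epsilon_j]\subset I_{n_j-1}(x).
\]
Lemma~\ref{local} now gives, for large $j$,
\begin{equation}\label{good}
\Sigma^1_{\epsilon_j}\asymp y_{n_j}^{t_0^*},\qquad\Sigma^0_{\epsilon_j}\asymp(1-y_{n_j})^{t_1^*},
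\end{equation}
and
\begin{equation}\label{between}
|\log\Sigma^i_\epsilon-\log\Sigma^i_{\epsilon_j}|\le C(n_{j+1}-n_j)\qquad(\epsilon_{j+1}\le\epsilon\le\epsilon_j).
\end{equation}
Between the times $n_j$ and $n_{j+1}$ a single fiber map is iterated. So on $n_j\le n\le n_{j+1}$ the sequence $y_n$ is monotone and $S_n^0$ is affine in $n$.

\medskip\noindent\emph{Statement (1).}
If $\sigma_\nu>0$, then $\sigma_\nu^1>0$, and $y_{n_j}\to0$ by \eqref{good}. By monotonicity between these times, $y_n\to0$. The other case is symmetric.

\medskip\noindent\emph{Statement (2).}
On $\B_0$, \eqref{good} and Lemma~\ref{linear}(2) give
\begin{equation}\label{along}
\log\Sigma^0_{\epsilon_j}=O(1),\qquad\log\Sigma^1_{\epsilon_j}=t_0^*S^0_{n_j}(x)+o(n_j).
\end{equation}
If $\sigma_\nu$ exists, it follows that $\sigma^0_\nu=0$ and $S^0_{n_j}/n_j\to-\sigma_\nu\log2/t_0^*$. For $n_j\le n\le n_{j+1}$, the quotient $S^0_n/n$ lies between its values at $n_j$ and $n_{j+1}$. So the whole sequence converges to the same limit.

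Conversely, if $\lambda^0(x)$ exists and $x$ has short runs, then \eqref{along} and \eqref{between} show that both $\sigma^i_\nu$ exist. Finally, suppose that $\log(1-b)<\lambda^0(x)\le0$. Then the digit $0$ has a limiting frequency in $(0,1)$. This excludes $n_{j+1}\ge(1+\eta)n_j$ for a fixed $\eta>0$ and infinitely many $j$, so $x$ has short runs.

\medskip\noindent\emph{Statement (3).}
On $\mathcal K$ the gaps $n_{j+1}-n_j$ are bounded, by Lemma~\ref{fiber}(1). By \eqref{good} and \eqref{between}, both $\log\Sigma^i_\epsilon$ stay bounded as $\epsilon\to0$. \qed

\section{Multifractal analysis}\label{s5}

For $p\in[0,1]$, let $B_p$ be the set of non-dyadic $x$ in which the digit $0$ has limiting frequency $p$. By the Besicovitch--Eggleston theorem, $\dim_HB_p=H(p)$; see \cite[Section~1.5]{BP17}. The condition $x\in B_{p_0(\sigma)}$ is equivalent to $-t_0^*\lambda^0(x)/\log2=\sigma$. Let $B_p'$ be the set of $x\in B_p$ that have short runs and satisfy $R(x)<\infty$.

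\begin{lemma}\label{moran}
For $0\le p\le p_0(0)$, the set $B_p'$ is non-empty and $\dim_HB_p'=H(p)$.
\end{lemma}

\begin{proof}
For $p=0$, take the point whose digits vanish exactly at the perfect squares.

For $p>0$, choose the digits independently, with $\mathbb P(x_n=0)=p(1-\frac12n^{-1/4})$. Almost surely $x\in B_p$, so $x$ has short runs, and $-\frac1n\log_2\mathbb P(I_n(x))\to H(p)$. The frequency $p_0(0)$ corresponds to normal exponent zero, so the expectation of $S_n^0$ is at most $-cn^{3/4}$. By Hoeffding's inequality and the Borel--Cantelli lemma, almost surely $S_n^0$ differs from its expectation by $O(n^{2/3})$. Hence $R(x)<\infty$ almost surely, and Billingsley's lemma gives $\dim_HB_p'\ge H(p)$.
\end{proof}

\subsection{Proof of Theorem \ref{T5}}

Let $0\le\sigma\le\bar\sigma_0$ and $p=p_0(\sigma)$. By Lemma~\ref{linear}(1), $\phi^->0$ on $B_p'$. Theorem~\ref{T4}(2) gives $B_p'\subset A_0(\sigma)\subset B_p$ and
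\[
\bigcup_{k\ge2}\{x\in B_p':\phi^-(x)\ge1/k\}\times(0,1/k)\ \subset\ E(\sigma)\cap\B_0\ \subset\ B_p\times\I .
\]
Taking the product with an interval raises Hausdorff dimension by exactly $1$. By Lemma~\ref{moran} and countable stability,
\[
\dim_HA_0(\sigma)=D_0(\sigma),\qquad\dim_H(E(\sigma)\cap\B_0)=1+D_0(\sigma).
\]
For $\sigma>0$ we have $E(\sigma)\subset\B_0$ by Theorem~\ref{T4}(1), which proves the formula for positive levels. Since $\lambda^0\ge\log(1-b)$, the set $E(\sigma)$ is empty for $\sigma>\bar\sigma_0$. The negative levels and the sets $A_1(\sigma)$ follow by symmetry.

It remains to treat the level zero. If $(x,y)\in E(0)\cap\B_i$, then $\lambda^i(x)=0$ by Theorem~\ref{T4}(2), so $x\in\mathcal R_i$. Together with Theorem~\ref{T4}(3), this gives
\[
\mathcal K\subset E(0)\subset\mathcal N\cup\bigl((\mathcal R_0\cup\mathcal R_1)\times\I\bigr).
\]
By Theorem~\ref{T1} and \eqref{union}, both outer sets have dimension $1+\log_2\varrho$. \qed

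\end{document}
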